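# A characterisation of the AF C\*-algebras of higher-rank graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the C\*-algebra of a finitely aligned higher-rank graph is approximately finite-dimensional (AF), answering the question of Evans and Sims. There is no restriction on the rank, the number of vertices or the ideal structure. We deduce their conjecture that $C^*(\Lambda_{\rm II})$ is stably the CAR algebra. We also give simple 2-graph algebras which are not AF, although they have the K-groups of UHF algebras and their graphs have no generalised cycles.

## 1. Introduction

### Previous results

The C\*-algebra of a directed graph is AF exactly when the graph has no cycle [KPR]. Evans and Sims [ES] asked for the analogue for a $k$-graph $\Lambda$. A *generalised cycle* is a pair of distinct paths $\lambda,\nu$, with the same range and source, such that every boundary path beginning with $\lambda$ also begins with $\nu$. To my knowledge, the best previous results are the following.

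* If $C^*(\Lambda)$ is AF, then neither $\Lambda$ nor any quotient graph has a generalised cycle. If $\Lambda^0$ is finite, then $C^*(\Lambda)$ is AF exactly when $\Lambda$ has no cycle [ES].
* Clark, an Huef and Sims [CHS] characterised stable finiteness and quasidiagonality for cofinal row-finite $k$-graphs without sources, and AF-embeddability when in addition $k=2$.
* Elek and Timár [ET] proved that minimal principal amenable Cantor groupoids are almost finite or purely infinite. Related comparison theorems are in [GL, LMW]. Together with the classification of simple nuclear C\*-algebras, this reduces the question to invariants when $C^*(\Lambda)$ is simple and $\Lambda$ has no periodic paths.

The test case $\Lambda_{\rm II}$ of [ES, §6] has a dense set of periodic paths. Whether its algebra is AF is recorded as unanswered in [KW, Pa].

### New results

Let $G=\{(\lambda x,d(\lambda)-d(\nu),\nu x)\}$ be the boundary-path groupoid of $\Lambda$, so that $C^*(\Lambda)=C^*(G)$ [FMY]. A boundary path $x$ is *periodic* if $\sigma^m x=\sigma^n x$ for some distinct $m,n\le d(x)$, that is, if it has nontrivial isotropy.

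A *piece* is a nonempty set $Z=U\cap Y$, where $U\subseteq G^{(0)}$ is compact open and $Y\subseteq G^{(0)}$ is closed and invariant. A measure $\mu$ on $Z$ is *invariant* if $\mu(r(B))=\mu(s(B))$ for every compact open bisection $B$ of $G|_Z$.

**Theorem A.** *Let $\Lambda$ be a finitely aligned $k$-graph. Then $C^*(\Lambda)$ is AF if and only if every piece $Z$ satisfies the following conditions.*

* **(M)** *$Z$ carries an invariant probability measure.*
* **(P)** *The periodic points of $Z$ are null for every such measure.*
* **(K)** *$K_1(C^*(G|_Z))=0$, and $K_0(C^*(G|_Z))$ is torsion-free.*

For row-finite graphs without sources, this can be stated without groupoids. Here a *graph trace* is a function $g:\Lambda^0\to[0,\infty]$ with $g(v)=\sum_{\lambda\in v\Lambda^n}g(s(\lambda))$ for all $v$ and $n$.

**Corollary B.** *Let $\Lambda$ be row-finite without sources. Then $C^*(\Lambda)$ is AF if and only if the following hold.*

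1. *For each saturated hereditary set $H$ and each $v\notin H$, some graph trace vanishes on $H$ and equals $1$ at $v$.*
2. *For each graph trace $g$, each $v$ with $g(v)<\infty$, and all $m\ne n$ in $\mathbb N^k$,*
$$\inf_{l\in\mathbb N^k}\ \sum_{\substack{\lambda\in v\Lambda^{(m\vee n)+l}\\ \lambda(m,m+l)=\lambda(n,n+l)}}g(s(\lambda))=0 .$$
3. *For each difference $S=H'\setminus H$ of saturated hereditary sets $H\subsetneq H'$, the algebra $C^*(S\Lambda S)$ has trivial $K_1$ and torsion-free $K_0$.*

*For $k=2$, let $M_1,M_2$ be the vertex matrices of $S\Lambda S$. Condition 3 then says that*
$$\mathbb ZS\xrightarrow{\ \binom{M_2^t-1}{1-M_1^t}\ }\mathbb ZS\oplus\mathbb ZS\xrightarrow{\ (1-M_1^t,\ 1-M_2^t)\ }\mathbb ZS\tag{1.1}$$
*is exact in the middle and that its last map has torsion-free cokernel.*

So the criterion is entirely combinatorial for 2-graphs. For $k\geq3$ we leave condition 3 in terms of K-groups.

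**Theorem C.** *For each sequence $N=(N_j)_{j\in\mathbb Z}$ of integers $N_j\ge2$, there is an explicit 2-graph $\Lambda_N$ without generalised cycles such that $C^*(\Lambda_N)$ is simple, with $K_1=0$ and $K_0\subseteq\mathbb Q$. It is AF if and only if $\sum_{j\ge0}1/N_j=\infty$. The constant sequence $2$ gives $\Lambda_{\rm II}$, and $C^*(\Lambda_{\rm II})\cong M_{2^\infty}\otimes\mathcal K$.*

### Method

The algebras in Theorem A can have infinitely many ideals and no minimal ones, and we do not use the classification of simple C\*-algebras.

We first tile the groupoid so that boundaries are small relative to each of finitely many prescribed clopen sets (§3). This yields an AF subalgebra $D$ carrying all the K-theory (§4). Away from the tile boundaries, the algebra lies in a conjugate of $D$ (§5). Ideal-related KK-theory moves the whole algebra approximately into $D$ after an auxiliary representation is added (§6). That representation is needed only over the boundaries, and there is room for it inside the tiles.

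Section 3 builds on Matui's almost finiteness [Ma]. It uses the greedy argument of [CFW], the passage from measure-theoretic to exact tilings in [KS], augmenting paths as in [HK, EL, LN], and a growth count in the spirit of [DZ]. I claim no novelty for Lemma 3.2 in the cases covered by [ET, GL, LMW]. Proposition 6.1 adapts the stable uniqueness argument of Dadarlat and Eilers [DE2]. Its use over a small region is inspired by Schafhauser's trace-kernel method [Sc].

## 2. Preliminaries and necessity

We prove Theorem A for every second countable Hausdorff ample groupoid $G$ with a continuous cocycle $c:G\to\mathbb Z^k$ such that

> (∗) every compact subset of $R=c^{-1}(0)$ lies in a compact open principal subgroupoid of $R$.

The boundary-path groupoid satisfies (∗). A compact subset of $R$ is covered by bisections $\{(\lambda x,0,\nu x)\}$, with $d(\lambda)=d(\nu)$, $s(\lambda)=s(\nu)$ and $\lambda,\nu$ in a finite set. By [RSY, Lemma 3.2], this finite set can be enlarged so that the union of all such bisections is closed under products.

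Condition (∗) passes to restrictions to open sets and to pieces. It implies that $c$ is injective on isotropy groups, and that $G$ is amenable [Sp, Proposition 9.3]. Thus all the groupoid algebras below are nuclear and satisfy the UCT [Tu]. Their canonical expectations $E$ are faithful, and $C^*(G)/C^*(G|_O)=C^*(G|_{G^{(0)}\setminus O})$ for open invariant $O$ [AR].

**Necessity in Theorem A.** Suppose $C^*(G)$ is AF. Then $C^*(G|_Z)$ is a corner of a quotient, so it is a unital AF algebra. This gives (K), and any tracial state gives (M).

Let $\mu$ be an invariant probability measure on $Z$. Let $\pi_x$ be the representation of $C^*(G|_Z)$ on $\ell^2$ of the orbit of $x$. The state $\tau=\int\langle\delta_x,\pi_x(\cdot)\delta_x\rangle\,d\mu(x)$ satisfies
$$\tau(1_B)=\mu\{s(\gamma):\gamma\in B,\ r(\gamma)=s(\gamma)\}$$
for compact open bisections $B$. It is a trace because $\mu$ is invariant.

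Projections span a dense subspace of an AF algebra, and homotopic projections have the same trace. So $\tau$ is invariant under the action of $\mathbb T^k$ defined by $c$. Hence $\tau(1_B)=0$ whenever $c$ is a nonzero constant on $B$. Countably many such $B$ cover the nontrivial isotropy, which proves (P). ∎

**Standing assumptions for §§2–6.** Assume (M), (P) and (K) for all pieces. The algebra $C^*(G)$ is the inductive limit of the corners $A_U=C^*(G|_U)$, with $U$ compact open, and pieces of $G|_U$ are pieces of $G$. We therefore assume that $X=G^{(0)}$ is compact, and put $A=C^*(G)$. Everything proved for $G$ also applies to each $G|_U$.

Write $M(G)$ for the compact set of invariant probability measures. For $K\subseteq G$ and $F\subseteq X$, write $KF=K\cap s^{-1}(F)$ and $K\cdot F=r(KF)$.

**Lemma 2.1.** *Let $\mathcal E$ be a Hilbert $A$-module, and let $J(\mathcal E)$ be the closed span of $\langle\mathcal E,\mathcal E\rangle$. Let $O$ be the union of the clopen sets $V$ for which $1_VA$ embeds isometrically in $\mathcal E$. Then $J(\mathcal E)=C^*(G|_O)$. In particular, every ideal of $A$ has this form.*

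*Proof.* The set $O$ is open and invariant, and $C^*(G|_O)\subseteq J(\mathcal E)$. Suppose $a=\langle\xi,\xi\rangle\notin C^*(G|_O)$. Then $E(a)(x)>0$ for some $x\notin O$.

By (M) and (P), every piece contains a nonperiodic point, so we may take $x$ nonperiodic. Then $\|1_Va1_V-E(a)(x)1_V\|\to0$ as the clopen set $V$ shrinks to $x$. Thus $1_Va1_V$ is invertible in $A_V$ for small $V$, and $1_VA$ embeds in $\mathcal E$. This contradicts $x\notin O$. ∎

Every nonzero subquotient of $A$ is consequently an inductive limit of algebras of pieces. So for all ideals $I\subseteq J$,
$$K_1(J/I)=0\quad\text{and}\quad K_0(J/I)\text{ is torsion-free}.\tag{2.1}$$

## 3. Tilings

A *tower* is a compact open principal subgroupoid. It is *elementary* if it contains all units, and its orbits are then called *tiles*.

An elementary subgroupoid $H$ is a finite disjoint union of products of a clopen set with a finite full equivalence relation. We can refine this decomposition so that finitely many given locally constant functions are independent of the clopen coordinate. Such functions therefore generate a finite-dimensional algebra, and choices made tile by tile from such data can be made in a clopen way.

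For compact open $K\subseteq G$, define the clopen set
$$\partial_KH=s(K\setminus H).$$
When making this set small, we may assume that $K=K^{-1}\supseteq X$.

**Lemma 3.1.** *For every compact open $K$ and $\varepsilon>0$, there is an elementary $H$ with $\mu(\partial_KH)<3\varepsilon$ for all $\mu\in M(G)$.*

*Proof.* Call an orbit $T$ of a tower $L$ *good for* $Z\subseteq X$ if $T\subseteq Z$ and
$$|\{\gamma\in K\setminus L:s(\gamma)\in T,\ r(\gamma)\in Z\}|\le\varepsilon|T|.$$
List the countably many towers as $L_1,L_2,\dots$, each infinitely often. Put $Z_1=X$. Let $W_t$ be the union of the $L_t$-orbits good for $Z_t$, and put $Z_{t+1}=Z_t\setminus W_t$. These sets are clopen.

No orbit of a tower is good for $Z=\bigcap_t Z_t$. Otherwise it would be good for $Z_t$ for all large $t$, and would have been removed.

Suppose $\mu(Z)>0$ for some $\mu\in M(G)$. By (P), $G$ is an amenable equivalence relation on an invariant conull set, and so is hyperfinite almost everywhere [CFW]. Choose a Borel subrelation $\mathcal F$ with finite classes and $\int|Kx\setminus \mathcal F|\,d\mu(x)<\varepsilon\mu(Z)$. By invariance of $\mu$, some class $T$ of $\mathcal F|_Z$ satisfies $|KT\setminus\mathcal F|\le\varepsilon|T|$. Thickening $\mathcal F|_T$ by small bisections gives a tower having $T$ as an orbit good for $Z$. This is a contradiction.

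By Dini's theorem, there is $t$ with $\mu(Z_t)<\varepsilon$ for all $\mu$. Put $H=X\cup\bigcup_{i<t}L_i|_{W_i}$ and
$$S=\bigcup_{i<t}\{\gamma\in K\setminus L_i:s(\gamma)\in W_i,\ r(\gamma)\in Z_i\}.$$
Then $\int|S^{-1}x|\,d\mu=\int|Sx|\,d\mu\le\varepsilon$. Every arrow in $K\setminus H$ lies in $S\cup S^{-1}$ or has source in $Z_t$. The estimate follows. ∎

We use the following observation twice. Suppose finite nonempty sets $F_n\subseteq X$ satisfy $|(B\cdot F_n)\setminus F_n|/|F_n|\to0$ for every compact open bisection $B$. Then every weak\* limit of their uniform measures is invariant.

**Lemma 3.2.** *Let $U,V$ be disjoint clopen sets with $2\mu(U)<\mu(V)$ for all $\mu\in M(G)$. Then $U$ is the disjoint union of the sources of two compact open bisections with ranges in $V$.*

*Proof.* **Step 1: expansion.** We claim that there is a compact open set $K$ of arrows from $U$ to $V$ such that
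$$|K\cdot F|\ge2|F|\quad\text{for all finite }F\subseteq U.\tag{3.1}$$
By (M), $V$ meets every orbit. Choose a symmetric compact open $K'\supseteq X$ with $K'\cdot V=X$, and let $b=\max_x|K'x|$.

Suppose the claim fails. For each symmetric compact open $L\supseteq K'$ and each $l\geq1$, there is a finite $F\subseteq U$ with $|V\cap L^{l+1}\cdot F|<2|F|$. Then $|L^l\cdot F|<2b|F|$. So some $F'=L^i\cdot F$ with $i<l$ satisfies
$$|(L\cdot F')\setminus F'|\le 2b|F'|/l,\qquad |F'\cap V|\le2|F'\cap U|.$$
Letting $L$ exhaust $G$ and $l\to\infty$ gives an invariant $\mu$ with $\mu(V)\le2\mu(U)$, a contradiction.

**Step 2: matchings.** A *matching* is a compact open bisection $M\subseteq K$. Form a directed graph from the arrows of $K$ and the reversed arrows of $M$. An *augmenting walk* is a directed walk from $U\setminus s(M)$ to $V\setminus r(M)$. We show inductively that for every $t$ there is a matching with no augmenting walk of length at most $2t+1$.

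Suppose $M$ has none of length less than $2t+1$. Then those of length $2t+1$ have no repeated vertices. They form a compact space, on which the vertex maps are local homeomorphisms. Partition this space into finitely many clopen sets, each consisting of pairwise disjoint walks. A greedy pass through these sets gives a clopen maximal disjoint family of walks. Switch the matching along this family.

Define the level of a vertex as its directed distance from $U\setminus s(M)$ before the switch. Levels increase along the switched walks, so every new reversed edge lowers the level. A new augmenting walk of length at most $2t+1$ must raise the level at every step. It therefore uses no new reversed edge, and so avoids all switched walks. This contradicts maximality and completes the induction.

**Step 3: the remainder.** Take such an $M$, and put $U'=U\setminus s(M)$ and $L=(KM^{-1})^{t-1}KU'$. By (3.1) and the absence of short augmenting walks, $|L\cdot F|\ge2^t|F|$ for finite $F\subseteq U'$. On the other hand, $|c(L)|\le N:=(Ct)^k$, where $C$ depends only on $K$. Choose $t$ at the outset so that $2^t\ge N^2$.

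Put $L_p=L\cap c^{-1}(p)$. By (∗), choose an elementary subgroupoid $H$ of $R|_{U'}$ containing all $L_p^{-1}L_p$. Then choose an elementary subgroupoid $H'$ of $R|_V$ containing all $L_pHL_p^{-1}$.

For each $H$-tile $F$, take the first $p$ with $|L_p\cdot F|\ge N|F|$. This choice is locally constant, since $|L_p\cdot F|=|L_pHx|$ for $x\in F$. Assign $F$ to the $H'$-tile containing $L_p\cdot F$. For fixed $p$, the sets $L_p\cdot F$ are disjoint. So the tiles assigned to a given $H'$-tile $F'$ have total size at most $N\cdot|F'|/N=|F'|$.

Let $U_p$ be the union of the tiles for which $p$ was chosen. The compact open set $\bigcup_pH'L_pHU_p$ joins each point of $U'$ to precisely the points of its assigned tile. Cover it by finitely many bisections and greedily choose a compact open bisection in it to which no arrow can be added. By the size bound, its source is $U'$. This bisection and $M$ are as required. ∎

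**Lemma 3.3.** *For every compact open $K$ and $0<\varepsilon\le1$, there is an elementary $H$ with $|T\cap\partial_KH|\le5\varepsilon|T|$ for every tile $T$.*

*Proof.* Fix an integer $N\ge1/\varepsilon$. The set $S=\{x:|K^Nx|\le N\}$ is clopen and $K$-invariant. Over $S$, the set $K$ generates a compact open subgroupoid. Its isotropy groups are finite subgroups of $\mathbb Z^k$, so it is a tower. It tiles $S$ with no boundary. Restricting to $X\setminus S$, we may assume $S=\emptyset$.

By Lemma 3.1, choose an elementary $H_1$ with $\mu(\partial_KH_1)<\varepsilon^2/3$ for all $\mu$. Call a tile $T$ bad if $|T\cap\partial_KH_1|>\varepsilon|T|$. The union $U$ of the bad tiles has $\mu(U)<\varepsilon/3$. Every other tile has at least $1/\varepsilon$ points, since otherwise it would have no boundary and would lie in $S$.

Let $V$ be a clopen set consisting of $\lceil\varepsilon|T|\rceil\le2\varepsilon|T|$ points from each tile $T$ that is not bad. Then $\mu(V)\ge\varepsilon(1-\mu(U))>2\mu(U)$. Break up the bad tiles, and attach their points to the other tiles along the bisections of Lemma 3.2. Each such tile $T$ gains at most $4\varepsilon|T|$ points. ∎

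The next proposition is what allows us to handle ideals. A clopen set can occupy an arbitrarily small proportion of a tile, and we need the boundary to be small relative to that part.

**Proposition 3.4.** *For every compact open $K$, finite clopen partition $\mathcal P$ and $\varepsilon>0$, there is an elementary $H$ such that*
$$|T\cap P\cap\partial_KH|\le\varepsilon|T\cap P|\quad\text{for all tiles $T$ and all }P\in\mathcal P.$$

*Proof.* For a given $P$, the inequality survives enlarging $H$. So it suffices to achieve it for one $P$, with $H$ containing a given elementary $H_0$.

Put $U=H_0\cdot(K\cdot P)$, and let $U_0$ be a clopen transversal for $H_0|_U$. Let $\kappa:G|_U\to G|_{U_0}$ be the retraction along $H_0$, and put $K'=\kappa(KP)\cup\kappa(KP)^{-1}$. By Lemma 3.3, choose an elementary subgroupoid $H_1$ of $G|_{U_0}$ with $|T_1\cap\partial_{K'}H_1|\le\delta|T_1|$ for all its tiles $T_1$. Set $H=H_0\cup\kappa^{-1}(H_1)$.

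Let $b$ bound the sizes of the source fibres of $K$ and $H_0$. A tile meeting $P$ has the form $T=H_0\cdot T_1$, and $|T\cap P\cap\partial_KH|\le b\delta|T_1|$.

Each $y\in T_1$ equals $\kappa(r(\gamma))$ for some $\gamma\in KP$. If $y\notin\partial_{K'}H_1$, then $s(\gamma)\in T\cap P$. Hence $(1-\delta)|T_1|\le b|T\cap P|$. Now take $\delta$ with $b^2\delta/(1-\delta)\le\varepsilon$. ∎

## 4. Projections

Write $\precsim$ for Cuntz subequivalence, and $d_\mu$ for the dimension function of the trace $\mu\circ E$. We also apply $d_\mu$ to countably generated Hilbert modules, written as $\overline{b\,\ell^2(A)}$ with $b\in(A\otimes\mathcal K)_+$. A *diagonal projection* is a finite direct sum of projections $1_U$. We use the following consequence of $x_+^3\le x_+yx_+$:
$$x=x^*\le y,\quad y\ge0\quad\Longrightarrow\quad x_+\precsim y.\tag{4.1}$$

**Lemma 4.1.** *Let $b_1,b_2\in(A\otimes\mathcal K)_+$ satisfy $d_\mu(b_1)+d_\mu(b_2)>m$ for all $\mu\in M(G)$. Then the unit of $M_m(A)$ is a sum of projections $p_1+p_2$ with $p_i\precsim b_i$.*

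*Proof.* By lower semicontinuity and compactness, there is $\varepsilon>0$ with $\sum_id_\mu((b_i-\varepsilon)_+)>m+2\varepsilon$ for all $\mu$.

Fix $i$. Choose a self-adjoint $b'\in M_n(C_c(G))$ with locally constant entries and $\|b_i-b'\|<\varepsilon/2$. Put $h=b'-\varepsilon/2\in M_n(A)$. By (4.1), $(b_i-\varepsilon)_+\precsim h_+\precsim b_i$.

Let $K$ contain the support of $h$, and choose an elementary $H$ with $n\mu(\partial_KH)<\varepsilon$ for all $\mu$. Put $q=1_{\partial_KH}\otimes1_n$ and $p=1-q$. Then $php$ lies in a finite-dimensional subalgebra of $M_n(C^*(H))$. So $(php)_+$ is Cuntz equivalent to a diagonal projection $e_i$.

We have $php\le ph_+p$. Also, for each $\delta>0$ there is $C>0$ with $h-\delta\le(php)_++Cq$. Thus (4.1) gives $e_i\precsim h_+\precsim e_i\oplus q$. It follows that $e_i\precsim b_i$ and $d_\mu(e_1\oplus e_2)>m$ for all $\mu$.

Apply Lemma 3.3 with a large compact set and a small tolerance. By the observation before Lemma 3.2, the average rank of $e_1\oplus e_2$ then exceeds $m$ on every tile. So $1_m\precsim e_1\oplus e_2$ in a finite-dimensional algebra, where the required decomposition is immediate. ∎

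**Lemma 4.2.** *Let $\mathcal E$ be a Hilbert $A$-module. Let $\mathcal R$ be a finite direct sum of modules $1_UA$ with $1_U\in J(\mathcal E)$. Then every isometry $v:\mathcal R\to\mathcal E\oplus\mathcal R$ extends to a unitary in $1+\mathcal K(\mathcal E\oplus\mathcal R)$.*

*Proof.* Summands of $\mathcal R$ can be treated one at a time. If $\mathcal R=\mathcal R_1\oplus\mathcal R_2$, first treat $v|_{\mathcal R_1}$, with $\mathcal E\oplus\mathcal R_2$ in place of $\mathcal E$. After composing with the inverse of the resulting unitary, we are left with an isometry $\mathcal R_2\to\mathcal E\oplus\mathcal R_2$.

Write $v=(a,b)$. It suffices to find a left-invertible $a'$ with $\|a-a'\|<1$. Indeed, the segments joining $(a,b)$, $(a',b)$, $(a',1)$ and $(0,1)$ then consist of left-invertible maps. Polar decomposition gives a path of isometries from $v$ to the standard inclusion, and nearby isometries differ by a unitary in $1+\mathcal K(\mathcal E\oplus\mathcal R)$.

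*First case: $\mathcal R=1_VA$, and $\mathcal R^3$ embeds in $\mathcal E$.* Let $a_0\in A_V^3$ be the component of $a$ in this summand. For $\mu\in M(G|_V)$ we have $d_\mu((\frac1{16}-a_0a_0^*)_+)\ge2$. Lemma 4.1 for $A_V$ gives an isometry $w\in A_V^3$ with $\|w^*a_0\|\le1/4$. Then $a'=a+w/2$ is left-invertible.

*General case.* By Lemma 2.1, we may assume that $\mathcal R=1_UA$ embeds in $\mathcal E$. Let $a_1\in A_U$ be the component of $a$ in this summand. Let $O\subseteq U$ be the open set of points whose $G|_U$-orbit has at least three points.

By (P), finite orbits have trivial isotropy. So in $G|_{U\setminus O}$, every symmetric compact open set containing the units is an elementary subgroupoid. Thus $A_U/C^*(G|_O)$ is AF, and we can perturb $a_1$ slightly to an element $a_1'$ that is invertible in this quotient.

For a sufficiently large compact open $U'\subseteq O$, the element $a_1'$ is left-invertible on $1_{U\setminus U'}A$. This deals with that summand. Finally, partition $U'$ into clopen sets $V$ such that $(1_VA)^3$ embeds in $1_UA$, and apply the first case. ∎

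**Proposition 4.3.** *$A$ has real rank zero.*

*Proof.* Let $h\in A$ be self-adjoint and $\delta>0$. Let $B$ be the hereditary subalgebra generated by $(\delta-|h|)_+$; we may assume $B\neq0$. Put $\mathcal E=\overline{BA}$ and $J=J(\mathcal E)$. Let $\chi$ be a real continuous function of $h$ that equals $0$ on $(-\infty,-\delta]$ and $1$ on $[\delta,\infty)$.

It suffices to find a projection $p\in\chi+B$. Indeed, $h'=(h-\delta)_+-(-h-\delta)_+$ annihilates $B$. So $h'+\delta(2p-1)$ is invertible, self-adjoint and within $2\delta$ of $h$.

The algebra $B$ is an ideal of $C^*(1,h)+B$, and $\chi$ is a projection modulo $B$. Since $K_1(B)=K_1(J)=0$, its $K_0$-class lifts. Hence, for some $n$, there is a projection
$$P\in(\chi\oplus1_n\oplus0_n)+M_{2n+1}(B).$$
The ideal $J$ has an approximate unit of projections $1_U$. For large $U$, the projection $1\oplus1_U^{\oplus2n}$ almost commutes with $P$. Put $\mathcal R=(1_UA)^{2n}$, and view $B'=\mathcal K(\mathcal E\oplus\mathcal R)$ as a hereditary subalgebra of $M_{2n+1}(A)$. Compression and functional calculus give a projection $P'\in(\chi\oplus0)+B'$.

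This projection splits $\mathcal E\oplus\mathcal R$ as $\mathcal E_+\oplus\mathcal E_-$. For $\mu\in M(G|_U)$, Lemma 2.1 shows that the Hilbert $A_U$-modules $\mathcal E_\pm1_U$ satisfy
$$d_\mu(\mathcal E_+1_U)+d_\mu(\mathcal E_-1_U)=d_\mu(\mathcal E1_U)+2n>2n.$$
Lemma 4.1 for $A_U$ therefore gives an isometry $v:\mathcal R\to\mathcal E\oplus\mathcal R$ whose range projection commutes with $P'$. Extend $v$ to a unitary $w\in1+B'$ by Lemma 4.2. Then $w^*P'w$ commutes with the projection onto $\mathcal R$, and its first corner is a projection in $\chi+B$. ∎

**Proposition 4.4.** *$A$ has cancellation of projections, and $K_0(A)$ is a dimension group.*

*Proof.* Let $p$ be a nonzero projection over a quotient $A/I$. The ideal $J/I$ that it generates is Morita equivalent to the algebra of a piece, over which $p$ is full. By (M), $[p]\ne0$ in $K_0(J/I)$. By (2.1), $[p]\ne0$ in $K_0(A/I)$. So the positive cone of $K_0(A)$ is proper, and projections with the same class generate the same ideal.

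Suppose $[p]=[q]$ in $K_0(A)$, and let $J$ be the ideal they generate. By (2.1), the equality holds in $K_0(J)$. So $p\oplus e\sim q\oplus e$ for a diagonal projection $e$ over $J$. Lemma 4.2 gives $p\sim q$.

Suppose $nx=[p]$ with $n\geq1$. If $p=0$, then $x=0$. Otherwise, let $J$ be the ideal generated by $p$, and choose $1_U$ generating $J$. Since $K_0(A/J)$ is torsion-free, $x\in K_0(J)=K_0(A_U)$. Write $x=[q]-m[1_U]$ with $q$ a projection over $A_U$. Since $p$ is full in $J$, we have $d_\mu(q)>m$ for all $\mu\in M(G|_U)$. Lemma 4.1 gives $x\ge0$. Thus $K_0(A)$ is unperforated.

The Riesz decomposition property follows from real rank zero [Zh] and cancellation. ∎

By [EHS] and cancellation, there is a unital AF subalgebra $D\subseteq A$ whose inclusion induces an order isomorphism on $K_0$. Fix $D$. It has the following properties.

* **(D1)** Every finite-dimensional unital subalgebra of $A$ is unitarily conjugate into $D$.
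* **(D2)** Two unital homomorphisms from a finite-dimensional algebra to $D$ that are unitarily equivalent in $A$ are unitarily equivalent in $D$.
* **(D3)** The map $I\mapsto I\cap D$ is an isomorphism of ideal lattices, and $K_*(I\cap D)\to K_*(I)$ is an isomorphism for each ideal $I$.

Indeed, by cancellation, homomorphisms from finite-dimensional algebras to either algebra are classified by ordered $K_0$. The ideals of either algebra correspond to the order ideals of $K_0$, and $K_1(I)=0$ by (2.1).

Fix also a unital homomorphism $j:C(X)\to D$ with $[j(1_U)]=[1_U]$ for all clopen $U$. We choose it to send locally constant functions into the union of a fixed dense increasing sequence of finite-dimensional subalgebras of $D$.

## 5. Making room inside the tiles

Write $B_\infty=\ell^\infty(B)/c_0(B)$. Since homomorphisms from finite-dimensional algebras lift, (D1) and (D2) also hold for $D_\infty\subseteq A_\infty$. For a clopen partition $\mathcal P$, let $C(\mathcal P)$ be the algebra of functions constant on its atoms.

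**Lemma 5.1.** *There are finite-dimensional unital subalgebras $C_n\subseteq A$ such that $\mathcal C=\prod C_n/\bigoplus C_n$ contains $C(X)$, a positive contraction $f$ commuting with $A$, a projection $q$, and elements $v_1,v_2,\dots$, with*
$$fA\subseteq\mathcal C,\qquad q(1-f)=1-f,\qquad fv_i=v_i,\qquad v_i^*av_l=\delta_{il}E(a)q\quad(a\in A).$$

*Proof.* Fix $n$, a symmetric compact open $K\supseteq X$, and a clopen partition $\mathcal P$. Put $b=\max_x|Kx|$, and choose $\varepsilon$ with $\varepsilon(1+nb|\mathcal P|)<1$. Apply Proposition 3.4 to $K^n$, $\mathcal P$ and $\varepsilon$ to obtain $H$. Put
$$Q=\partial_{K^n}H,\qquad f_n=\frac1n\sum_{l=1}^n1_{X\setminus\partial_{K^l}H}.$$
Then $f_n=0$ on $\partial_KH$ and $f_n=1$ off $Q$. Also $|f_n(r(\gamma))-f_n(s(\gamma))|\le1/n$ for $\gamma\in K$, because $K^{l+1}s(\gamma)\subseteq H$ implies $K^lr(\gamma)\subseteq H$.

For each $x\in Q$, we choose $n$ points outside $Q$, in the same tile and the same atom as $x$. We require that all chosen points be distinct, and that no non-unit arrow of $K$ have both ends among them.

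A point $y\notin Q$ has $Ky\subseteq H$. So this is a condition on distinct points within each tile $T$ separately. Treat the atoms meeting $T$ in increasing order of $|T\cap P|$. While $P$ is being treated, at most $n\varepsilon|\mathcal P||T\cap P|$ points have been chosen, and each excludes at most $b$ points. The set $Q$ excludes at most $\varepsilon|T\cap P|$ more. So a choice is always available.

Making these choices in a clopen way gives bisections $B_1,\dots,B_n\subseteq H$ with source $Q$. If $a$ is locally constant and supported in $K$, and $E(a)\in C(\mathcal P)$, then
$$af_n\in C_c(H),\qquad 1_{B_i}^*\,a\,1_{B_l}=\delta_{il}E(a)1_Q.$$

Fix a dense sequence in $A$ of locally constant compactly supported functions. At stage $n$, choose $K$ and $\mathcal P$ so that these formulas apply to its first $n$ terms $a$. Let $C_n$ be generated by $C(\mathcal P)$, $f_n$, the $1_{B_i}$ and these elements $af_n$. The resulting sequences $(f_n)$, $(1_Q)$ and $(1_{B_i})$ define $f$, $q$ and $v_i$. ∎

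**Proposition 5.2.** *There is a unitary $x\in A_\infty$ such that $\mathcal D=xD_\infty x^*$ contains $D$, a positive contraction $g$ commuting with $A$, and contractions $w_1,w_2,\dots$, with*
$$(1-g)A\subseteq\mathcal D,\qquad gw_i=0,\qquad w_i^*aw_l=\delta_{il}\,j(E(a))\,g^2\quad(a\in A).\tag{5.1}$$

*Proof.* Fix a clopen partition $\mathcal P$ and a finite-dimensional $D_0\subseteq D$ containing $j(C(\mathcal P))$. By separability and a diagonal argument, it suffices to arrange $D_0\subseteq\mathcal D$ in place of $D\subseteq\mathcal D$, and to prove the last identity when $E(a)\in C(\mathcal P)$.

Take the data of Lemma 5.1 and put $g=\min(1,2-2f)$. Then $gv_i=0$ and $qg=g$. By (D1), $\mathcal C$ lies in a unitary conjugate $\mathcal D'$ of $D_\infty$. Choose a unitary $y\in A$ with $j(b)=y^*by$ for $b\in C(\mathcal P)$. Put $D_1=yD_0y^*$, which contains $C(\mathcal P)$.

Let $e^\alpha_{il}$ be matrix units for $D_1$. Lift $fe^\alpha_{11}\in\mathcal C$ to a sequence of positive contractions in the $C_n$, and take their spectral projections for $[1/2,1]$. This gives a projection $p_\alpha\in\mathcal C$ with
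$$p_\alpha=\min(1,2f)\,e_{11}^\alpha p_\alpha,\qquad p_\alpha(1-g)=e_{11}^\alpha(1-g).$$
In particular $Ap_\alpha\subseteq\mathcal C$. Hence $e=\sum_{\alpha,i}e^\alpha_{i1}p_\alpha e^\alpha_{1i}$ is a projection commuting with $D_1$, and
$$eD_1\subseteq\mathcal C,\qquad(1-g)A\subseteq e\mathcal Ce.$$

By (D1), some unitary conjugates $C^*(D_1,e)$ into $\mathcal D'$. The subalgebra $eD_1+(1-e)C(\mathcal P)$ already lies in $\mathcal D'$. By (D2), we can take the unitary to commute with this subalgebra. Replacing its $e$-corner by $e$, we obtain a unitary $z$ with
$$ze=ez=e,\qquad[z,C(\mathcal P)]=0,\qquad zD_1z^*\subseteq\mathcal D'.$$
In particular, $z$ commutes with $g$.

Put $\mathcal D=(zy)^*\mathcal D'(zy)$ and $w_i=v_izyg$. Then $D_0\subseteq\mathcal D$. Conjugation by $zy$ preserves $(1-g)A$, so $(1-g)A\subseteq\mathcal D$, and in particular $g\in\mathcal D$. Since $yv_i=y(1-g)v_i\in e\mathcal C$, we have
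$$(zy)w_i(zy)^*=yv_ig\in\mathcal C,$$
so $w_i\in\mathcal D$. Finally, $gw_i=0$, and for $E(a)\in C(\mathcal P)$,
$$w_i^*aw_l=\delta_{il}\,gy^*z^*E(a)qzyg=\delta_{il}\,j(E(a))g^2 .\qquad∎$$

## 6. Proof of sufficiency

Let $\mathcal H$ be the direct sum of countably many copies of the Stinespring module of $j\circ E:A\to D$. It is a Hilbert $D$-module with a unital representation $\rho$ of $A$. It is generated as a bimodule by vectors $\xi_i$ satisfying
$$\langle\xi_i,\rho(a)\xi_l\rangle=\delta_{il}\,j(E(a)).$$
We have $\rho\oplus\rho\cong\rho$, and $\mathcal H\cong\ell^2(D)$ by Kasparov's stabilisation theorem. We also write $\rho$ for the induced representation on $\mathcal H\otimes_DA$. Put
$$\mathcal E_D=D\oplus\mathcal H,\qquad\mathcal E=\mathcal E_D\otimes_DA,\qquad\pi(a)=a\oplus\rho(a)\in\mathcal L(\mathcal E).$$
We regard $\mathcal K(\mathcal E_D)$ as a subalgebra of $\mathcal K(\mathcal E)$.

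For $B\in\{D,A\}$, call a representation $\sigma$ of $A$ on a countably generated Hilbert $B$-module $\mathcal F$ *equivariant* if $\sigma(I)\mathcal F\subseteq\overline{\mathcal F(I\cap B)}$ for every ideal $I$ of $A$. By Lemma 2.1, $\rho$ is equivariant. We need two consequences of published results.

**Absorption.** *If $\sigma$ is unital and equivariant, there are unitaries $S_n$ such that, for each $a\in A$, the differences $S_n(\sigma\oplus\rho)(a)S_n^*-\rho(a)$ are compact and tend to zero.*

Since $\rho$ is an infinite repeat, the Voiculescu–Kasparov theorem in the form of [DE1, §2] gives this once every matrix coefficient $\phi:A\to M_n(B)$ of $\sigma$ is a point-norm limit of matrix coefficients of $\rho$. Those limits form a closed operator convex cone $\mathscr C$. For separable nuclear $A$, a completely positive map $\phi$ lies in such a cone provided that, for all $a\ge0$, $\phi(a)$ lies in the ideal generated by $\{\psi(a):\psi\in\mathscr C\}$ [KR, Proposition 4.2].

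To check this condition, note that $a$ lies in the ideal generated by $E(a)$, because the expectation is faithful on every quotient. That ideal is also generated by $j(E(a))$. So the condition follows from equivariance of $\sigma$ and (D3).

**Ideal-related KK-theory.** Put $\mathsf X=\operatorname{Prim}A=\operatorname{Prim}D$. Elements of $KK(\mathsf X;A,B)$ are represented by cycles $(\sigma_0,\sigma_1,T)$. Here the $\sigma_i$ are unital equivariant representations, and $T$ is a unitary intertwiner modulo compacts. A cycle is degenerate if $T$ is an exact unitary intertwiner. A cycle has class zero exactly when its sum with some degenerate cycle is operator homotopic to a degenerate cycle; see [G2, Chapter 12]. (Nonunital cycles are reduced to unital ones by compression.)

Over a second countable space, a morphism of separable algebras is invertible in ideal-related E-theory if it is an E-equivalence on the ideal of each open set [DM, Theorem 3.10]. For separable nuclear algebras with primitive ideal space $\mathsf X$, ideal-related E-theory and KK-theory agree naturally [G1]. By (D3) and the UCT, the inclusion $\iota:D\to A$ is a KK-equivalence on every ideal. Hence there is
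$$\beta\in KK(\mathsf X;A,D)\quad\text{with}\quad\iota_*\beta=[\mathrm{id}_A].$$

**Proposition 6.1.** *For finite $F\subseteq A$ and $\varepsilon>0$, there is a unitary $u\in1+\mathcal K(\mathcal E)$ such that*
$$\operatorname{dist}\bigl(u\pi(a)u^*-(0\oplus\rho(a)),\ \mathcal K(\mathcal E_D)\bigr)<\varepsilon\qquad(a\in F).$$

*Proof.* By absorption, represent $-\beta$ by a cycle $(\rho,\rho,T)$ over $D$. Since $\iota_*$ is injective on $K_0$, the index of $T$ is $-[1_D]$. So $(0,T):\mathcal E_D\to\mathcal H$ has index zero. After adding copies of $(\rho,\rho,1)$ if necessary, it is a compact perturbation of a unitary $T_0$. Then
$$T_0^*\rho(a)T_0-(0\oplus\rho(a))\in\mathcal K(\mathcal E_D)\qquad(a\in A).\tag{6.1}$$

Over $A$, the cycle $(\pi,\rho,T_0)$ has class $[\mathrm{id}_A]-\iota_*\beta=0$. So there is a unital equivariant $\sigma$ such that $T_0\oplus1$ is operator homotopic to a unitary $T_1$ exactly intertwining $\pi\oplus\sigma$ and $\rho\oplus\sigma$. Consequently
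$$T_1^*(T_0\oplus1)\equiv e^{ih_1}\cdots e^{ih_m}\quad\text{modulo compacts},$$
for self-adjoint $h_l$ that commute with $(\pi\oplus\sigma)(A)$ modulo compacts.

Replace each $h_l$ by $(1-e)h_l(1-e)$, where $e$ is far along a quasicentral approximate unit of the compacts. The product becomes a unitary $w$, unchanged modulo compacts, that commutes with $(\pi\oplus\sigma)(F)$ to within $\varepsilon/3$. The unitary $u'=(T_0\oplus1)^*T_1w$ is a compact perturbation of $1$, and
$$\|u'(\pi\oplus\sigma)(a)u'^*-T_0^*\rho(a)T_0\oplus\sigma(a)\|<\varepsilon/3\qquad(a\in F).$$

Add a summand $\rho$, and use absorption to replace $\sigma\oplus\rho$ by $\rho$, to within $\varepsilon/3$ on $F$. We obtain a unitary $u$, a compact perturbation of $1$, with
$$\|u(\pi\oplus\rho)(a)u^*-T_0^*\rho(a)T_0\oplus\rho(a)\|<\varepsilon\qquad(a\in F).$$
Now use (6.1) and the identification $\rho\oplus\rho\cong\rho$, which is defined over $D$. ∎

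**End of the proof of Theorem A.** Take $\mathcal D$, $g$ and $w_i$ from Proposition 5.2. Write $t$ for the identity function on $[0,1]$. For $\varphi\in C[0,1]$ and $a,b\in A$, set
$$\Phi\bigl(t\varphi\otimes(a\oplus0)\bigr)=g\varphi(g)a,\qquad\Phi\bigl(t\varphi\otimes(0\oplus\rho(b)\xi_ia)\bigr)=bw_ia\varphi(g).$$
By (5.1), these formulas preserve inner products relative to the homomorphism $C_0(0,1]\otimes A\to A_\infty$ given by $\varphi\otimes a\mapsto\varphi(g)a$. So $\Phi$ extends to $C_0(0,1]\otimes\mathcal E$. It induces a \*-homomorphism
$$\Psi:C_0(0,1]\otimes\mathcal K(\mathcal E)\to A_\infty,\qquad\Psi(\theta_{\zeta,\eta})=\Phi(\zeta)\Phi(\eta)^*,$$
where $\theta_{\zeta,\eta}$ denotes a rank-one operator. It has four properties:

1. $\Psi(\pi(a)y)=a\Psi(y)$ for $a\in A$ and all $y$.
2. $\Psi(t\otimes(a\oplus0))=ga$ for $a\in A$.
3. $\Psi(C_0(0,1]\otimes\mathcal K(\mathcal E_D))\subseteq\mathcal D$.
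4. $\Psi(C_0(0,1)\otimes\mathcal K(\mathcal E))\subseteq\mathcal D$.

The first two follow from the formulas. The third holds because $\mathcal D$ contains $D$, $g$ and $bw_i=b(1-g)w_i$. For the fourth, note also that $a\varphi(g)\in\mathcal D$ whenever $\varphi(1)=0$.

Fix a finite set $F\subseteq A$ and $\varepsilon>0$, and take $u$ from Proposition 6.1. Since $\mathcal K(\mathcal E)\cong A\otimes\mathcal K$ and $K_1(A)=0$, there is a path of unitaries $u_t\in1+\mathcal K(\mathcal E)$ from $1$ to $u$. Then $W=1+\Psi(t\mapsto u_t-1)$ is a unitary in $A_\infty$.

For $a\in F$, put
$$y_a(t)=u_t\pi(a)u_t^*-\pi(a),\qquad d_a=u\pi(a)u^*-(0\oplus\rho(a)).$$
Then $y_a(1)=d_a-(a\oplus0)$. Properties 1 and 2 give
$$WaW^*=a+\Psi(y_a)=(1-g)a+\Psi\bigl(y_a-t\otimes y_a(1)\bigr)+\Psi(t\otimes d_a).$$
The first term lies in $\mathcal D$ by (5.1), and the second by property 4. The third is at distance less than $\varepsilon$ from $\mathcal D$, by property 3 and the choice of $u$.

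Thus $F$ is within $\varepsilon$ of a unitary conjugate of $D_\infty$. Passing to a representing sequence, $F$ is within $\varepsilon$ of a unitary conjugate of $D$ in $A$, and hence of a finite-dimensional subalgebra. By Bratteli's local criterion [Br, Theorem 2.2], $A$ is AF. ∎

## 7. The graph criterion and examples

**Proof of Corollary B.** The closed invariant subsets of $\Lambda^\infty$ are the sets $Y_H$ of paths avoiding a saturated hereditary set $H$. The cylinder $Z(v)$ meets $Y_H$ exactly when $v\notin H$.

A graph trace with $g(v)=1$ defines an invariant probability measure on $Z(v)$ by $\mu(Z(\lambda))=g(s(\lambda))$. It is supported on $Y_H$ if $g$ vanishes on $H$. Conversely, an invariant probability measure on $Z(v)\cap Y_H$ extends to an invariant measure on the saturation of that set. Extend it by zero to $\Lambda^\infty$. Then $g(w)=\mu(Z(w))$ is a graph trace vanishing on $H$.

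The infimum in condition 2 is $\mu\{x\in Z(v):\sigma^mx=\sigma^nx\}$. So conditions 1 and 2 are (M) and (P) for the pieces $Z(v)\cap Y_H$, and hence for the pieces $Z(\lambda)\cap Y_H$.

Every piece is a finite union of these, which gives (P) in general. Every piece also contains a minimal nonempty closed invariant subset $Z'$. This contains a relatively open piece $Z(\lambda)\cap Y_H$. By minimality and compactness, an invariant probability measure on the latter extends to a finite invariant measure on $Z'$. This gives (M) in general.

For $S=H'\setminus H$, the algebra $C^*(S\Lambda S)$ is Morita equivalent to $C^*(G|_{Y_H\setminus Y_{H'}})$. These subquotients are inductive limits of algebras of pieces, and the algebra of each piece is a full corner of one of them. So condition 3 is (K).

For $k=2$, Evans [Ev, Proposition 3.16] identifies $K_1$ with the middle homology of (1.1). He identifies $K_0$ with the direct sum of the cokernel of the last map and the kernel of the first. That kernel is free, which gives the last statement. ∎

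**Proof of Theorem C.** *Construction.* Let $\Lambda_N^0=\mathbb Z^2$. The vertex $(i,j)$ receives blue edges $e_a$ for $1\le a\le N_j$, and red edges $f_a$ for $0\le a\le N_j-1$. An edge with label $a$ has source $(i+a,j+1)$. Call $e_{N_j}$ and $f_0$ *extreme*.

Consider the two-coloured paths with range $(i,j)$ and source $(i+s,j+2)$, where $1\le s<N_j+N_{j+1}$. Put $\alpha=\max(0,s-N_{j+1})$ and $\beta=\min(N_j,s)$. The first labels of the blue-red paths run through $\alpha+1,\dots,\beta$. Those of the red-blue paths run through $\alpha,\dots,\beta-1$. Match equal first labels, and match $\beta$ with $\alpha$.

These factorisation rules define a row-finite 2-graph without sources. The squares matching $\beta$ with $\alpha$ are exactly those containing an extreme edge.

For an infinite path $x$, let $h(n)$ be the first coordinate of the vertex $x(n)$. Then
$$h(n+(1,0))\ge h(n+(0,1)),\tag{7.1}$$
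with strict inequality exactly when the square at $n$ contains an extreme edge.

*No generalised cycles.* Suppose $(\lambda,\nu)$ is one. The degrees $m=d(\lambda)$ and $n=d(\nu)$ are distinct and have the same coordinate sum. Every $x\in Z(\lambda)$ has $h(m)=h(n)$. Continue $\lambda$ by an extreme red edge if $m_1>n_1$, and by an extreme blue edge otherwise. Then (7.1) gives $h(m)\ne h(n)$, a contradiction.

*Simplicity.* If $\sigma^mx=\sigma^nx$ with $m_1>n_1$, then (7.1) shows that $\sigma^mx$ has no extreme edge. An infinite path can be specified freely by an alternating blue-red sequence of edges. Choosing them all extreme gives a nonperiodic path at any vertex.

The sources at level $J$ of paths with range $(i_0,j_0)$ are the vertices $(i,J)$ with $0\le i-i_0\le\sum_{j_0\le j<J}N_j$. If $r(x)=(i_1,j_1)$, then
$$t\le h(t,t)-i_1\le\sum_{j_1\le j<j_1+2t}N_j-t.$$
So $x(t,t)$ is one of those sources for large $t$. Thus $\Lambda_N$ is cofinal, and $C^*(\Lambda_N)$ is simple [KP, Proposition 4.8].

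*K-theory.* Write $\mathbb Z\Lambda_N^0=\bigoplus_j\mathbb Z[z^{\pm1}]\delta_j$ and $P_j=1+z+\dots+z^{N_j-1}$. Then $M_2^t\delta_j=P_j\delta_{j+1}$ and $M_1^t=zM_2^t$.

The map $1-M_2^t$ is injective, with cokernel $\varinjlim(\mathbb Z[z^{\pm1}],P_j)$. On this cokernel, $1-M_1^t$ acts as the injective map $1-z$. Hence $K_1=0$ and $K_0=\varinjlim(\mathbb Z,N_j)\subseteq\mathbb Q$. Vertices at the same level have the same class.

*The AF criterion.* By cofinality, a graph trace that is finite at one vertex is finite everywhere. It then factors through $K_0$. So the nonzero finite graph traces are $g(i,j)=g_j>0$ with $g_j=N_jg_{j+1}$. Thus conditions 1 and 3 of Corollary B hold.

Under the corresponding measures, the successive edges in any fixed sequence of colours are independent and uniformly distributed. An edge at level $j$ is extreme with probability $1/N_j$.

If $\sum_{j\ge0}1/N_j=\infty$, then almost surely every $\sigma^mx$ has an extreme edge. So the periodic paths are null, and $C^*(\Lambda_N)$ is AF.

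If the sum converges, then with positive probability the alternating sequence defining $x\in Z((0,0))$ has no extreme edge. Let $a_j$ be its labels. Giving every edge at level $j$ the label $a_j$ is consistent with the factorisation rules, and therefore describes $x$. Hence $\sigma^{(1,0)}x=\sigma^{(0,1)}x$. Condition 2 fails, and $C^*(\Lambda_N)$ is not AF.

*The case $N_j=2$.* Here the rules read $e_af_b=f_be_a$. Rename $f_b$ as $f_{b+1}$ and change coordinates by $(i,j)\mapsto(i-j,j)$. This gives exactly the graph $\Lambda_{\rm II}$ of [ES]. Its algebra is therefore AF, with dimension group $\mathbb Z[\frac12]$ in its usual order. The scale is the whole positive cone, since infinitely many orthogonal vertex projections have class $1$. By Elliott's classification of AF algebras, $C^*(\Lambda_{\rm II})\cong M_{2^\infty}\otimes\mathcal K$, and its corner at $(0,0)$ is $M_{2^\infty}$. ∎

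**Remark.** On the skeleton of $\Lambda_N$ one can instead use the rules $e_af_b=f_{a-1}e_{b+1}$. Then $h(n+(1,0))=h(n+(0,1))+1$ for every path, so there are no periodic paths. By Corollary B, this algebra is AF for every $N$. Thus two simple 2-graph algebras can have the same skeleton and no generalised cycles, while exactly one of them is AF.
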